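\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ueq}{u_{\mathrm{eq}}}

\begin{document}
\title[Catalysts and convergence to equilibrium]{Which catalysts bring a reaction-diffusion system to equilibrium?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study complex balanced reaction-diffusion systems whose reactions are driven by catalysts depending arbitrarily on space and time. For bounded catalysts, with no lower bound, we prove that every renormalized solution in which all species are initially present converges uniformly to a positive constant. This constant is the chemical equilibrium for all such data if and only if the reactions which receive an infinite total amount of catalyst span the stoichiometric subspace. Boundary equilibria are allowed. Boundedness cannot be replaced by any growth condition. Moreover, in a closed bimolecular network with two different diffusion rates, smooth catalysts which are everywhere at least $1$ can drive species to extinction.
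\end{abstract}

\maketitle

\section{Introduction and main results}

Consider $m$ chemical species $\mathcal A_1,\dots,\mathcal A_m$, with concentrations $u_i(x,t)\ge0$, taking part in finitely many reactions
\[
y_1\mathcal A_1+\dots+y_m\mathcal A_m\quad\longrightarrow\quad y'_1\mathcal A_1+\dots+y'_m\mathcal A_m .
\]
We abbreviate such a reaction as $y\to y'$, where $y\neq y'$ belong to $\mathbb N^m$, and denote its rate constant by $\kappa_{y\to y'}>0$. The species $\mathcal A_i$ diffuses at rate $d_i>0$ in a bounded connected Lipschitz open set $\Omega\subset\R^n$, where $n\ge1$ and $|\Omega|=1$. The mean of a function $w$ over $\Omega$ is written $\bar w$.

The reactions are divided into nonempty groups $\mathcal R_1,\dots,\mathcal R_L$. Each group has its own catalyst, whose concentration is a measurable function $k_\ell(x,t)\ge0$. With mass action kinetics, the system is
\begin{equation}\label{sys}
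\left\{
\begin{array}{ll}
\partial_tu_i-d_i\Delta u_i=F_i & \text{in }\Omega\times(0,+\infty),\\
\partial_nu_i=0 & \text{on }\partial\Omega\times(0,+\infty),\\
u(\cdot,0)=u_0 & \text{in }\Omega,
\end{array}\right.
\end{equation}
where, writing $z^y:=\prod_iz_i^{y_i}$,
\[
F:=\sum_{\ell=1}^Lk_\ell(x,t)f_\ell(u),\qquad f_\ell(z):=\sum_{y\to y'\in\mathcal R_\ell}\kappa_{y\to y'}\,z^y\,(y'-y).
\]
Let $S_\ell$ be the span of the vectors $y'-y$ of the group $\mathcal R_\ell$, and let $S:=S_1+\dots+S_L$.

A catalyst does not shift the equilibrium. We express this by assuming that all groups are \emph{complex balanced} at the same $z^*\in(0,\infty)^m$:
\begin{equation}\label{cb}
\sum_{y':\,y\to y'\in\mathcal R_\ell}\kappa_{y\to y'}(z^*)^y=\sum_{y':\,y'\to y\in\mathcal R_\ell}\kappa_{y'\to y}(z^*)^{y'}\qquad\text{for all $y$ and $\ell$.}
\end{equation}
This covers every detailed balanced network with one catalyst per reversible reaction, and every complex balanced network with one catalyst per linkage class.
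\medskip

Set $H(z):=\sum_iH_i(z_i)$, where $H_i(s):=s\log(s/z_i^*)-s+z_i^*$. Formally, solutions satisfy the conservation laws and the entropy estimate
\begin{gather}
\bar u(t)-\bar u_0\in S,\label{cons}\\
\int_\Omega H(u(t))+\int_s^t\!\!\int_\Omega\Big(4\sum_id_i|\nabla\sqrt{u_i}|^2-F\cdot\log\frac u{z^*}\Big)\le\int_\Omega H(u(s)).\label{ent}
\end{gather}
Here $F\cdot\log(u/z^*)\in[-\infty,0]$, with the convention $0\cdot\infty=0$.

We recall the classical consequences of \eqref{cb}, see \cite{HJ}. Each group is \emph{weakly reversible}: along with $y\to y'$, it contains a chain of reactions leading from $y'$ back to $y$. With $Z:=z/z^*$, one has
\[
\Psi_\ell(z):=-f_\ell(z)\cdot\log Z=\sum_{y\to y'\in\mathcal R_\ell}\kappa_{y\to y'}(z^*)^y\Big(Z^y\log\frac{Z^y}{Z^{y'}}-Z^y+Z^{y'}\Big).
\]
On compact subsets of $(0,\infty)^m$,
\begin{equation}\label{psi}
\Psi_\ell(z)\asymp\operatorname{dist}\big(\log(z/z^*),S_\ell^\perp\big)^2,\qquad|f_\ell(z)|^2\le C\,\Psi_\ell(z).
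\end{equation}
Thus a positive $z$ satisfies $f_\ell(z)=0$ exactly when $\log(z/z^*)\perp S_\ell$. An \emph{equilibrium} is a common zero of the $f_\ell$. If $\bar u_0$ is positive, $\bar u_0+S$ contains exactly one positive equilibrium, which we call $\ueq$. It may also contain \emph{boundary equilibria}, at which some species are absent.

We always assume that
\begin{equation}\label{data}
u_0\ge0,\qquad H(u_0)\in L^1(\Omega),\qquad\bar u_{0,i}>0\quad\text{for all }i.
\end{equation}
Since the order of the reactions is arbitrary, a \emph{solution} will mean a global renormalized solution. This is a function $u\ge0$ in $L^\infty_{loc}([0,\infty);L^1(\Omega))^m$, with $\sqrt{u_i}\in L^2_{loc}([0,\infty);H^1(\Omega))$, such that for every smooth $\xi:[0,\infty)^m\to\R$ with compactly supported gradient,
\begin{equation}\label{ren}
\partial_t\xi(u)-\operatorname{div}\sum_id_i\,\partial_i\xi(u)\nabla u_i=-\sum_{i,j}d_i\,\partial_{ij}\xi(u)\nabla u_i\cdot\nabla u_j+\nabla\xi(u)\cdot F
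\end{equation}
holds weakly, with no flux at the boundary and with initial datum $\xi(u_0)$. We also require \eqref{cons} and \eqref{ent} for almost every $t$, when $s=0$ and for almost every $s<t$. This notion is due to Fischer. For constant catalysts, he proved global existence \cite{F1} and showed that the last two requirements are automatic \cite{F2}. Global classical solutions are solutions in this sense.
\medskip

Desvillettes and Phung \cite{DP} considered the reaction $2\mathcal A\rightleftharpoons2\mathcal B$ in a ball. They proved exponential convergence to $\ueq$ when the catalyst is bounded, and bounded from below on a fixed smaller ball. We determine, for every network, exactly which bounded catalysts lead to $\ueq$.

To state a rate, call a time interval $I$ a \emph{sweep} if the spaces $S_\ell$ for which $\int_I\bar k_\ell\,dt\ge1$ together span $S$. Let $\mathcal N(t)$ be the largest number of sweeps with disjoint interiors contained in $[0,t]$.

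\begin{theo}\label{t1}
Assume \eqref{cb}, and $0\le k_\ell\le K$ for all $\ell$. Let
\[
\mathcal I:=\Big\{\ell:\ \int_0^\infty\!\!\int_\Omega k_\ell\,dx\,dt=+\infty\Big\}.
\]
\begin{enumerate}
\item[(i)] Every solution of \eqref{sys} with data satisfying \eqref{data} is bounded for large times, and converges in $L^\infty(\Omega)$ to a constant $u_\infty\in(0,\infty)^m$. Moreover $f_\ell(u_\infty)=0$ for all $\ell\in\mathcal I$.
\item[(ii)] One has $u_\infty=\ueq$ for all these solutions if and only if
\begin{equation}\label{span}
\sum_{\ell\in\mathcal I}S_\ell=S.
\end{equation}
\item[(iii)] If \eqref{span} holds, then for each solution there are $C,T>0$ such that
\[
\|u(\cdot,t)-\ueq\|_{L^\infty(\Omega)}\le C\,e^{-\beta\mathcal N(t)}\qquad\text{for }t\ge T.
\]
The constant $\beta>0$ depends only on $\Omega$, the network, the $d_i$, $K$ and $\ueq$.
\end{enumerate}
\end{theo}

The position of the catalysts therefore plays no role in the criterion. They may occupy disjoint, moving or shrinking sets, and may never be present at the same time. Convergence is exponential as soon as, for some $T_0$, every interval of length $T_0$ is a sweep. This includes the hypothesis of \cite{DP} and the case of constant catalysts. Unlike in \cite{DP}, the constants are not explicit.

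Adding catalyst increases the dissipation in \eqref{ent}, so one might expect the bound $K$ to be a technical assumption. Our second result shows that it is essential.

\begin{theo}\label{t2}
Let $\Omega=(0,1)$ and let $d\neq d'$ be positive. There is a network of reversible reactions, at most bimolecular and preserving the number of molecules, with all rate constants equal to $1$, diffusion rates in $\{d,d'\}$ and one catalyst per reversible reaction, for which the following holds.
\begin{enumerate}
\item[(i)] There are smooth catalysts $k_\ell\ge1$ on $\overline\Omega\times[0,\infty)$ such that \eqref{sys} has a smooth, positive, bounded solution converging uniformly to a boundary equilibrium.
\item[(ii)] Let $K(t)\ge0$ be any function tending to $+\infty$. There are locally bounded catalysts $0\le k_\ell(x,t)\le K(t)$, all with $\int_0^\infty\!\int_\Omega k_\ell=+\infty$, such that \eqref{sys} has a positive bounded solution converging uniformly to a boundary equilibrium.
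\end{enumerate}
\end{theo}

For constant catalysts, exponential convergence was obtained by entropy methods in \cite{DF,DFT}, and in \cite{FT} for renormalized solutions of complex balanced systems without boundary equilibria. Desvillettes, Phung and Tang \cite{DPT} extended these methods to reactions taking place on subsets of $\Omega$; this is the work closest to ours. The underlying functional inequalities degenerate at boundary equilibria, where the dissipation vanishes. To our knowledge, the literature treats diffusive systems with boundary equilibria only for particular networks or under additional assumptions, see \cite{DFT,FT,PSU,CJPT}. Condition \eqref{span} has a linear, finite-dimensional precedent in the theory of consensus \cite{HT}.

Without diffusion, the exclusion of boundary limits is the global attractor conjecture. Craciun \cite{C} proposed a proof through toric differential inclusions. The recent preprint \cite{O} proves it by constructing invariant convex polytopes; see also the account in \cite{LNWH}. That construction uses only weak reversibility and applies to all the $f_\ell$ at once. When the $d_i$ are equal, the polytopes are thus invariant regions for \eqref{sys}, whatever the size of the catalysts. Theorem \ref{t2} shows that this conclusion fails as soon as two diffusion rates are allowed.

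We use the barrier idea of \cite{O} in Section \ref{s3}. The new ingredient there consists of two terms with memory, which pay for the reactions that run in the wrong direction where a concentration is far from its mean. Theorem \ref{t1} is proven in Section \ref{s2}, using two propositions established in Sections \ref{s3} and \ref{s4}. Theorem \ref{t2} is proven in Section \ref{s5}.

\section{Proof of Theorem \ref{t1}}\label{s2}

We use standard properties of the Neumann heat semigroup $e^{t\Delta}$ of $\Omega$. It preserves positivity, constants and means, and for each $t>0$ its kernel lies between two positive constants.

The central point is a lower bound which is uniform with respect to the catalysts. It does not require \eqref{cb}.

\begin{prop}\label{pers}
Assume that each group is weakly reversible, and let $K,M,\mu>0$. There is $c>0$ with the following property. For all catalysts $0\le k_\ell\le K$, every weak solution of \eqref{sys} with $0\le u_i\le M$ and $\bar u_{0,i}\ge\mu$ for all $i$ satisfies $u_i\ge c$ on $\Omega\times[1,\infty)$ for all $i$.
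\end{prop}

The next statement allows us to apply it to renormalized solutions.

\begin{prop}\label{reg}
Under the assumptions of Theorem \ref{t1}, every solution satisfies $\bar u_i(t)>0$ for all $i$ and almost all $t$, and is bounded on $\Omega\times(T,\infty)$ for some $T$.
\end{prop}

We take both propositions for granted in this section.
\medskip

\textbf{Proof of (i).} For large times, $u$ is a weak solution with values in a compact subset of $(0,\infty)^m$. By \eqref{ent}, the function
\[
D(t):=\int_\Omega|\nabla u|^2+\sum_\ell\int_\Omega k_\ell\Psi_\ell(u)
\]
is integrable near $+\infty$. So is $\|u-\bar u\|_{L^2}^2$, by Poincar\'e's inequality. The derivative of this last function is bounded from above, hence it tends to $0$. For any $\tau\in(0,1)$, Duhamel's formula gives
\[
\|(u-\bar u)(t)\|_{L^\infty}\le C_\tau\|(u-\bar u)(t-\tau)\|_{L^2}+C\tau .
\]
Therefore $\|u-\bar u\|_{L^\infty}\to0$.

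For $z\in(0,\infty)^m$, put $E_z(t):=\sum_i\int_\Omega\big(u_i\log(u_i/z_i)-u_i+z_i\big)$. Then $E_z\asymp\|u-z\|_{L^2}^2$ and
\begin{equation}\label{Ez}
E_z'\le-cD-\sum_\ell\log\frac z{z^*}\cdot\int_\Omega k_\ell f_\ell(u).
\end{equation}
Let $z$ be a limit point of $\bar u(t)$. If $f_\ell(z)=0$, the $\ell$-th term of the sum vanishes, because $f_\ell(u)\in S_\ell$. If $f_\ell(z)\ne0$, then $\Psi_\ell$ is bounded from below by a positive constant near $z$. There is thus $\varrho>0$ such that $E_z'\le CD$ at all large times for which $E_z\le\varrho$. Since $\liminf E_z=0$ and $D$ is integrable, $E_z\to0$. Hence $u\to z=:u_\infty$ uniformly.

Finally, if $f_\ell(u_\infty)\neq0$, then $\bar k_\ell\le CD$ for large times, so $\ell\notin\mathcal I$.
\medskip

\textbf{Proof of (ii).} Under \eqref{span}, part (i) gives $\log(u_\infty/z^*)\perp S$. Together with \eqref{cons}, this gives $u_\infty=\ueq$.

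For the rest of the section, $z$ is a positive equilibrium and $v:=u-z$. We equip $\R^m$ with the scalar product $\langle a,b\rangle:=\sum_ia_ib_i/z_i$ and the associated norm. Note that
\begin{equation}\label{taylor}
e\cdot\log(u/z^*)=\langle v,e\rangle+O(|v|^2)\qquad\text{for unit vectors }e\in S.
\end{equation}
The sum in \eqref{Ez} now vanishes. As long as $u$ stays in a fixed compact subset of $(0,\infty)^m$, the function $v$ solves a linear parabolic system with a bounded potential. Consequently,
\begin{equation}\label{stab}
\|v(t)\|_{L^2}\le C\|v(s)\|_{L^2}\quad(t\ge s),\qquad\|v(t)\|_{L^\infty}\le C\|v(s)\|_{L^2}\quad(t\ge s+1).
\end{equation}
By continuation, data close to $z$ in $L^\infty$ generate global solutions with $\|v(t)\|_{L^\infty}\le C\|v(0)\|_{L^\infty}$.

Suppose that \eqref{span} fails. Choose a unit vector $e\in S$ with $\langle e,S_\ell\rangle=0$ for all $\ell\in\mathcal I$. For the solutions just described,
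\[
\Big|\frac d{dt}\langle\bar v,e\rangle\Big|\le C\sum_{\ell\notin\mathcal I}\int_\Omega k_\ell|v| .
\]
We integrate over $(T,\infty)$. On $(T,T+1)$ we use the Cauchy--Schwarz inequality and the first estimate in \eqref{stab}, and afterwards the second one. Since $\bar k_\ell$ is integrable for $\ell\notin\mathcal I$, we can fix $T$, independently of the solution, such that
\begin{equation}\label{tail}
|\langle u_\infty-\bar u(T),e\rangle|\le\tfrac14\|v(T)\|_{L^2}.
\end{equation}

Let $w$ solve the linearization of \eqref{sys} at $z$. The adjoint system is a bounded perturbation of a self-adjoint one, so it has the backward uniqueness property, by logarithmic convexity \cite{BT}. Hence $w(0)\mapsto w(T)$ has dense range in $L^2$, and there is a bounded $w(0)$ with $\|w(T)-e\|_{L^2}\le1/4$.

Take $u_0=z+\varepsilon w(0)$. Then $v(T)=\varepsilon w(T)+O(\varepsilon^2)$, and \eqref{tail} yields $\langle u_\infty-z,e\rangle\ge\varepsilon/4$ for small $\varepsilon>0$. As $|u_\infty-z|=O(\varepsilon)$, formula \eqref{taylor} shows that $u_\infty$ is not an equilibrium.
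\medskip

\textbf{Proof of (iii).} Take $z=\ueq$, so that $\bar v\in S$, and write $E:=E_z$. Let $\Pi_\ell$ be the projection on $S_\ell$ which is orthogonal for $\langle\cdot,\cdot\rangle$. By \eqref{psi} and \eqref{taylor}, we have $|\Pi_\ell v|^2\le C\Psi_\ell(u)+C|v|^4$ when $v$ is small. Using $k_\ell\le K$, Poincar\'e's inequality and \eqref{psi} again, we get
\begin{equation}\label{two}
\bar k_\ell\,|\Pi_\ell\bar v|^2\le CD+C\bar k_\ell|\bar v|^4,\qquad\Big|\int_\Omega k_\ell f_\ell(u)\Big|^2\le C\,\bar k_\ell\,D.
\end{equation}

We claim that there are $\varrho,\vartheta\in(0,1)$, independent of the solution and of the catalysts, such that $E(b)\le(1-\vartheta)E(a)$ for every sweep $[a,b]$ on which $\|v\|_{L^\infty}\le\varrho$.

Otherwise there is a sequence of catalysts, solutions and sweeps with $\sup_{[a,b]}\|v\|_{L^\infty}\to0$, $E(a)>0$ and $E(b)/E(a)\to1$. We omit its index. Set $w:=v/\sqrt{2E(a)}$. Then
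\[
\frac1{E(a)}\int_a^bD\to0,\qquad\|w(t)\|_{L^2}\to1\quad\text{uniformly on }[a,b].
\]
A sweep has length at least $1/K$. Pick $a'\in[a,a+1/(2K)]$ with $D(a')/E(a)\to0$. Along a subsequence, $\bar w(a')$ then converges to a unit vector $e\in S$.

Consider the groups for which $\int_{a'}^t\bar k_\ell$ reaches the value $1/2$ at some time $t=t_\ell\le b$. Their spaces $S_\ell$ span $S$. After a further extraction and a renumbering, they are the groups $1,\dots,J$, and $t_1\le\dots\le t_J$.

Suppose that $\Pi_\ell e=0$ for all $\ell<j$. These groups do not contribute to $\frac d{dt}\langle\bar w,e\rangle$. Every other group satisfies $\int_{a'}^{t_j}\bar k_\ell\le1/2$. The second estimate in \eqref{two} therefore gives $\langle\bar w,e\rangle\to1$ uniformly on $[a',t_j]$. Since $|\bar w|\le1+o(1)$, it follows that $\bar w\to e$ uniformly on this interval. Integrating the first estimate in \eqref{two} over it, we find $\Pi_je=0$. By induction, $e$ is orthogonal to $S$, which is absurd. The claim is proven.

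At most $KT+1$ sweeps with disjoint interiors begin before a given time $T$. Hence part (i) and the claim give $E(t)\le C(1-\vartheta)^{\mathcal N(t)}$ for large $t$. We conclude with \eqref{stab} and the inequality $\mathcal N(t+1)\le\mathcal N(t)+K+1$. \qed

\section{A lower bound for arbitrary bounded catalysts}\label{s3}

We prove Proposition \ref{pers} in five steps. Dividing $u$ by $M$ only changes the rate constants, so we assume $0\le u_i\le1$. Let $q\ge1$ be the largest number of molecules on either side of a reaction.

Three small parameters $\eta,\tau,h\in(0,1)$ will be chosen, in this order. The constants $c$ and $C$ do not depend on them, nor on the solution, and they depend on the catalysts only through $K$.

\subsection{Step 1: A memory term for peaks}

The production term of the $i$-th species is
\[
P_i:=\sum_\ell\sum_{y\to y'\in\mathcal R_\ell}k_\ell\,\kappa_{y\to y'}\,y_i'\,u^y .
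\]
It satisfies $P_i-Cu_i\le F_i\le P_i$. Hence, for $t\ge1$ and $s\in[t-1,t]$,
\begin{equation}\label{basic}
\bar u_i(s)+\int_{t-1}^t\bar P_i\le C\,\bar u_i(t),\qquad u_i(\cdot,t)\ge c\,\bar u_i(t-1).
\end{equation}
Let $C_0:=qK\sum\kappa_{y\to y'}$, the sum being over all reactions, and assume $C_0\tau\le1/2$. For $\theta>0$ and $t\ge1$, define
\[
Q_i^\theta(t):=\int_\Omega(P_i-C_0\theta)_+,\qquad B_i^\theta(t):=\int_{t-\tau}^t\Big(1-\frac{t-s}\tau\Big)Q_i^\theta(s)\,ds.
\]

\begin{lem}\label{peak}
We have $0\le B_i^\theta\le C\bar u_i$. There is a constant $C_\tau$ such that, at almost every time for which $C_\tau\bar u_i(t)\le\theta/2$,
\[
\frac d{dt}B_i^\theta\le Q_i^\theta-\frac1\tau\int_\Omega(u_i-\theta)_+ .
\]
\end{lem}

\begin{proof}
The first assertion follows from \eqref{basic}. By Duhamel's formula on $(t-\tau,t)$ and \eqref{basic},
\[
u_i(t)\le C_\tau\bar u_i(t)+C_0\tau\theta+\int_{t-\tau}^te^{(t-s)d_i\Delta}(P_i(s)-C_0\theta)_+\,ds .
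\]
Thus $\int_\Omega(u_i(t)-\theta)_+\le\int_{t-\tau}^tQ_i^\theta$. It remains to note that $\frac d{dt}B_i^\theta=Q_i^\theta-\tau^{-1}\int_{t-\tau}^tQ_i^\theta$.
\end{proof}

\subsection{Step 2: A finite tree of exponents}

For $r\in[0,1]^m$, let $\gamma(r)$ be the smallest among $1$ and the nonzero numbers $|r\cdot(y-y')|$, where $y,y'\in\mathbb N^m$ have sum of coordinates at most $q$. It is positive and invariant under permutations of the coordinates of $r$.

A \emph{node} of depth $j\in\{0,\dots,m\}$ is a sequence $\nu=(r_1\le\dots\le r_j)$ in $[0,1]$. We set $r_0:=0$. By downward induction on $j$, we give each node a width $\varepsilon_\nu>0$ and, if $j<m$, finitely many children.

For $j=m$, we take $\varepsilon_\nu:=\gamma(\nu)/(20q)$. For $j<m$, we choose points
\[
r_j=s_0=\sigma_0<s_1<\sigma_1<\dots<s_J<\sigma_J\le s_{J+1}=1
\]
such that
\begin{equation}\label{cover}
[s_a,s_{a+1}]\subset\big(\sigma_a-\varepsilon_{(\nu,\sigma_a)},\,\sigma_a+\varepsilon_{(\nu,\sigma_a)}\big)\qquad(0\le a\le J).
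\end{equation}
To obtain them, cover $[r_j,1]$ by the open intervals of center $\sigma\in[r_j,1]$ and radius $\varepsilon_{(\nu,\sigma)}$, shrinking the radius to at most $\sigma-r_j$ when $\sigma>r_j$. The centers of a minimal finite subcover are the $\sigma_a$, and $s_a$ is taken in the overlap of two consecutive intervals. The children of $\nu$ are the nodes $(\nu,\sigma_a)$. We then choose $\varepsilon_\nu>0$ such that
\begin{equation}\label{width}
20q\,\varepsilon_\nu\le\min_a\varepsilon_{(\nu,\sigma_a)},\qquad r_j+2\varepsilon_\nu\le s_1\quad\text{if }J\ge1 .
\end{equation}

From now on we only keep the descendants of the empty sequence. They form a finite tree, depending only on $m$ and $q$, and $(0,\dots,0)$ is one of its leaves. Given a leaf $r$, we write $\nu_j:=(r_1,\dots,r_j)$, $\varepsilon_j:=\varepsilon_{\nu_j}$ and $\gamma:=\gamma(r)$. Thus
\begin{equation}\label{hier}
20q\,\varepsilon_j\le\varepsilon_{j+1},\qquad20q\,\varepsilon_m=\gamma,
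\end{equation}
and distinct values among $r_0,\dots,r_m$ differ by at least $\gamma$.

\subsection{Step 3: The barrier}

Order the means as $\bar u_{(1)}\ge\dots\ge\bar u_{(m)}$, and define exponents $0\le p_1(t)\le\dots\le p_m(t)$ by $\bar u_{(j)}=h^{p_j}$. We say that $t$ lies in the \emph{window} of $\nu_j$ if $|p_l(t)-r_l|<\varepsilon_l$ for all $1\le l\le j$.

To the child $(\nu,\sigma_a)$ of a node $\nu$ of depth $j$, we attach the constant
\begin{equation}\label{offset}
c_{(\nu,\sigma_a)}:=\sum_{b=1}^a(\sigma_b-\sigma_{b-1})h^{s_b}\in\big[0,h^{r_j+2\varepsilon_\nu}\big].
\end{equation}
The upper bound comes from \eqref{width}.

Fix a Lipschitz function $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. To a node $\nu$ of depth $j\ge1$, we attach the threshold $\theta_\nu:=h^{r_j-2\varepsilon_\nu}$ and two functions of $t\ge1$:
\begin{align*}
A_\nu(t)&:=\eta\,\mathbf 1_{\{r_j>r_{j-1}\}}\sum_i\chi\big(\bar u_i(t)/\theta_\nu\big)B_i^{\theta_\nu}(t),\\
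G_\nu(t)&:=h^{r_j+2\varepsilon_\nu}\int_{t-1}^t\mathbf 1_{\{p_j(s)\ge r_j+\varepsilon_\nu\}}\,ds .
\end{align*}
The first one will pay for the peaks of $u$. The second one will pay for the places that a species has not yet reached after a sudden increase of its mean. The barrier is
\[
V(t):=\min_{r\text{ leaf}}V_r(t),\qquad V_r:=\sum_{j=1}^m\big(r_j\bar u_{(j)}-c_{\nu_j}-A_{\nu_j}-G_{\nu_j}\big).
\]
All these functions are locally Lipschitz. Without $A$ and $G$, this is a version of the barrier of \cite{O}.

\begin{lem}\label{select}
If $\eta$ and $h$ are small enough, independently of $\tau$, the following holds. If $t\ge1$, $p_m(t)\le1$ and $V(t)=V_r(t)$, then $t$ lies in the window of $r$.
\end{lem}

\begin{proof}
Assume that $t$ lies in the window of $\nu:=\nu_j$, where $0\le j<m$. We show that it lies in that of $\nu_{j+1}$. Put $Z:=\sum_{l>j}\bar u_{(l)}$. For a child $\nu'=(\nu,\sigma_a)$, let $W_a$ be the minimum, over the leaves $r'$ below $\nu'$, of the sum of the terms of index $l>j$ in $V_{r'}(t)$. Then $\nu_{j+1}$ is a child for which $W_a$ is minimal. We claim that
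\begin{equation}\label{Wa}
|W_a-(\sigma_aZ-c_{\nu'})|\le C\eta Z+Ch^{\sigma_a+2\varepsilon_{\nu'}} .
\end{equation}

The leaf $(\nu,\sigma_a,\dots,\sigma_a)$ gives $W_a\le\sigma_aZ-c_{\nu'}$. Conversely, let $r'$ be any leaf below $\nu'$. Then $r'_l\ge\sigma_a$ for $l>j$. By \eqref{hier} and \eqref{offset}, each term $G$ of depth $l>j$, and each constant $c$ of depth $l>j+1$, is at most $h^{\sigma_a+2\varepsilon_{\nu'}}$. A term $A$ of depth $l>j$ is nonzero only if $r_l'\ge r_j+\gamma(r')$. If $j\ge1$, its threshold is then $o(h^{r_j+\varepsilon_j})$ as $h\to0$, so that $\chi$ removes the $j$ largest species. In all cases this term is at most $C\eta Z$, by Lemma \ref{peak}. This proves \eqref{Wa}.

For $1\le a\le J$, we have $s_a<\sigma_a$ and $s_a<\sigma_{a-1}+\varepsilon_{(\nu,\sigma_{a-1})}$. Hence \eqref{Wa} gives
\[
W_a-W_{a-1}=(\sigma_a-\sigma_{a-1})(Z-h^{s_a})+O(\eta Z)+o(h^{s_a}).
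\]
Since the tree is finite, for small $\eta$ and $h$ this is positive when $Z\ge2h^{s_a}$ and negative when $Z\le h^{s_a}/2$. If $W_a$ is minimal, we thus have $Z<2h^{s_a}$ unless $a=0$, and $Z>h^{s_{a+1}}/2$ unless $a=J$.

Since $Z/m\le h^{p_{j+1}}\le Z$, these inequalities and \eqref{cover} give the required bounds on $p_{j+1}$ for small $h$. When $a=0$, the missing lower bound follows from $p_{j+1}\ge p_j>r_j-\varepsilon_j$, or from $p_1\ge0$ if $j=0$. When $a=J$, the missing upper bound follows from $p_{j+1}\le1$.
\end{proof}

\subsection{Step 4: Monotonicity inside a window}

\begin{lem}\label{mono}
If $\eta$, then $\tau$, then $h$ are chosen small enough, then for every leaf $r$ one has $V_r'(t)\ge0$ at almost every $t\ge1$ in the window of $r$.
\end{lem}

\begin{proof}
Fix such a time and number the species so that $\bar u_i(t)=\bar u_{(i)}(t)$. Two Lipschitz functions have the same derivative almost everywhere on the set where they coincide. We may thus assume that the derivative of $\sum_jr_j\bar u_{(j)}$ at $t$ is $r\cdot\bar u'$.

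If $r_i>0$, let $j$ be the first index with $r_j=r_i$, and put $\delta_i:=2\varepsilon_j$. If $r_i=0$, put $\delta_i:=0$. Set $\theta_i:=h^{r_i-\delta_i}$. By \eqref{hier}, we have $1\ge\theta_1\ge\dots\ge\theta_m$.

Call $y\to y'$ \emph{good} if $r\cdot y'>r\cdot y$, and \emph{bad} if $r\cdot y'<r\cdot y$. Define
\[
\mathcal F:=\sum_\ell\sum_{\text{good }y\to y'\in\mathcal R_\ell}\int_\Omega k_\ell\,\kappa_{y\to y'}u^y,\qquad\mathcal P:=\sum_i\int_\Omega(u_i-\theta_i)_+ .
\]
Species with $r_i=0$ do not contribute to $\mathcal P$. Since $0\le u_i\le1$, every reaction satisfies
\begin{equation}\label{mon}
u^y\le\theta^y+q\sum_i(u_i-\theta_i)_+,\qquad\theta^y\le h^{r\cdot y-\gamma/10}.
\end{equation}

\emph{The terms $A$.} We first check that $\theta^y\le\theta_i$ whenever $r\cdot y\ge r_i>0$. If $y$ contains a species $l$ with $r_l\ge r_i$, then $\theta^y\le\theta_l\le\theta_i$. Otherwise, \eqref{hier} gives $\delta_l\le\delta_i/q$ for every species $l$ of $y$, and $\theta^y=h^{r\cdot y-\delta\cdot y}\le\theta_i$.

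A reaction with $y_i'>0$ which is not good satisfies $r\cdot y\ge r\cdot y'\ge r_i$. By \eqref{mon} and the choice of $C_0$, it follows that
\[
Q_i^{\theta'}\le C(\mathcal F+\mathcal P)\qquad\text{whenever }r_i>0\text{ and }\theta'\ge\theta_i .
\]
Let $j$ be such that $r_j>r_{j-1}$, so that $\theta_{\nu_j}=\theta_j$. In the window, for small $h$, we have $\bar u_i>2\theta_j$ if $i<j$, and $\bar u_i<h^{\varepsilon_j}\theta_j$ if $i\ge j$. Therefore $A_{\nu_j}=\eta\sum_{i\ge j}B_i^{\theta_j}$ near $t$, and Lemma \ref{peak} applies to each term once $h$ is small with respect to $\tau$. Every $B_i^{\theta_i}$ with $r_i>0$ occurs in one of these sums. Hence
\begin{equation}\label{dA}
\sum_jA_{\nu_j}'\le C\eta(\mathcal F+\mathcal P)-\frac\eta\tau\,\mathcal P .
\end{equation}

\emph{The terms $G$.} Since $t$ lies in the window,
\[
\mathcal G:=-\sum_jG'_{\nu_j}=\sum_jh^{r_j+2\varepsilon_j}\,\mathbf 1_{\{p_j(t-1)\ge r_j+\varepsilon_j\}} .
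\]
Let $r^*$ be the smallest $r_j$ for which this indicator equals $1$, and $r^*:=+\infty$ if there is none. Then $\mathcal G\ge h^{r^*+\gamma/10}$. We claim that
\begin{equation}\label{low}
u_i(\cdot,t)\ge c\,h^{r_i+\varepsilon_m}\qquad\text{whenever }r_i<r^* .
\end{equation}
Indeed, let $l$ be the last index with $r_l=r_i$. At time $t-1$, at least $l$ species have a mean larger than $h^{r_i+\varepsilon_m}$. By \eqref{basic}, their means at time $t$ are at least $ch^{r_i+\varepsilon_m}$. The species of index larger than $l$ have a mean at most $h^{r_i+\gamma-\varepsilon_m}$ at time $t$. For small $h$, the species in question are therefore $1,\dots,l$. They include $i$, and the second part of \eqref{basic} gives \eqref{low}.

\emph{The bad reactions.} Let $y\to y'\in\mathcal R_\ell$ be bad. If $r\cdot y>r^*$, then $r\cdot y\ge r^*+\gamma$, and \eqref{mon} gives $\theta^y\le h^{\gamma/2}\mathcal G$.

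If $r\cdot y\le r^*$, follow a chain of reactions of $\mathcal R_\ell$ from $y'$ to $y$, and let $w\to w'$ be its first good reaction. Then $r\cdot w\le r\cdot y'\le r\cdot y-\gamma<r^*$. Thus \eqref{low} applies to all species of $w$, and everywhere in $\Omega$,
\[
u^w\ge c\,h^{r\cdot y-\gamma+\gamma/20}\ge c\,h^{-\gamma/2}\theta^y .
\]
The reactions $y\to y'$ and $w\to w'$ have the same catalyst. In both cases, \eqref{mon} therefore yields
\[
\int_\Omega k_\ell u^y\le C\mathcal P+Ch^{\gamma/2}(\mathcal F+\mathcal G).
\]

The good reactions contribute at least $\gamma\mathcal F$ to $r\cdot\bar u'$. Together with \eqref{dA}, this gives
\[
V_r'\ge\big(\gamma-C\eta-Ch^{\gamma/2}\big)\mathcal F+\Big(\frac\eta\tau-C\Big)\mathcal P+\big(1-Ch^{\gamma/2}\big)\mathcal G .
\]
There are finitely many leaves, so the parameters can be chosen in the stated order to make the three coefficients nonnegative.
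\end{proof}

\subsection{Step 5: End of the proof of Proposition \ref{pers}}

On $[0,1]$ we have $\bar u_i\ge c\mu$, so $p_m$ is uniformly small there when $h$ is small. The window of a nonzero leaf $r$ requires $p_m\ge\gamma(r)/2$. By Lemma \ref{select}, the zero leaf therefore realizes the minimum at $t=1$. For this leaf, $V_0=-\sum_jG_{\nu_j}\le0$, and $V_0(1)=0$ for small $h$.

Let $[1,T]$ be an interval on which $p_m\le1$. Almost everywhere on $\{V=V_r\}$ we have $V'=V_r'$. By Lemmas \ref{select} and \ref{mono}, $V$ is nondecreasing on $[1,T]$. Thus $0\le V\le V_0\le0$, and the zero leaf realizes the minimum throughout. Lemma \ref{select} then gives $p_m<1/2$ on $[1,T]$.

By continuity, $\bar u_i\ge h^{1/2}$ for all times and all $i$. The second part of \eqref{basic} concludes the proof. \qed

\section{Renormalized solutions and proof of Proposition \ref{reg}}\label{s4}

Write $\mathcal Q_\xi:=\sum_{i,j}d_i\,\partial_{ij}\xi(u)\nabla u_i\cdot\nabla u_j$. Integrating \eqref{ren}, we obtain, for $s=0$ or almost every $s$, and almost every $t>s$,
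\begin{equation}\label{ren2}
\int_\Omega\xi(u(t))-\int_\Omega\xi(u(s))=\int_s^t\!\!\int_\Omega\big(-\mathcal Q_\xi+\nabla\xi(u)\cdot F\big).
\end{equation}
We shall apply this to compactly supported functions $\xi$ built from $H$. They are $C^1$ in $(0,\infty)^m$, are $C^2$ outside finitely many hyperplanes $\{z_i=a\}$, and satisfy $|\partial_i\xi|\le C(1+|\log z_i|)$ and $\sqrt{z_iz_j}\,|\partial_{ij}\xi|\le C$.

To justify this, use \eqref{ren2} for mollifications of $\xi(z_1+\varepsilon,\dots,z_m+\varepsilon)$ and pass to the limit by dominated convergence. The gradient terms are dominated by $C|\nabla\sqrt u|^2$, and $\nabla u_i$ vanishes almost everywhere on each level set of $u_i$. For the reaction terms, note that $F_i\ge-C_Ru_i$ on $\{|u|\le R\}$. Each $F_i\log(u_i/z_i^*)$ is thus bounded from above on this set. Their sum is integrable by \eqref{ent}, so each of them is integrable there.

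We fix a smooth $\omega:\R\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Since $1-\omega\ge0$ has a bounded second derivative, $|\omega'|^2\le C(1-\omega)$.

\begin{lem}\label{zero}
For all $i$ and almost every $t$, one has $|\{u_i(\cdot,t)=0\}|\le|\{u_{0,i}=0\}|$.
\end{lem}

\begin{proof}
Take $\xi(z)=\varphi(z_i)\zeta(z)^2$, where $\varphi(s):=\varepsilon/(\varepsilon+s)$ and $\zeta:=\omega(H/R)$, with $R\ge2$. We have $(\varphi')^2\le\varphi''$, and $z_j\log^2(z_j/z_j^*)\le CR\log R$ on the support of $\zeta$. By Young's inequality, the term $d_i\varphi''\zeta^2|\nabla u_i|^2$ absorbs the mixed terms, and
\[
-\mathcal Q_\xi\le C\,\frac{\log R}R\,|\nabla\sqrt u|^2 .
\]
Moreover,
\[
\nabla\xi(u)\cdot F\le C_R\frac{\varepsilon u_i}{(\varepsilon+u_i)^2}+\frac CR\Big|F\cdot\log\frac u{z^*}\Big| .
\]
The first term on the right tends boundedly to $0$ as $\varepsilon\to0$. Use \eqref{ren2} with $s=0$, let $\varepsilon\to0$, and then let $R\to\infty$ with the help of \eqref{ent}.
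\end{proof}

By \eqref{ent}, there is $M\ge\max_iz_i^*$ such that $\bar u_i\le M$ for all $i$ and almost all times.

\begin{lem}\label{level}
For $a\in[M,4M]$, let $w_a:=\big((\sqrt{u_i}-\sqrt a)_+\big)_{1\le i\le m}$. There is $C$, independent of $a$, such that for almost all $s<t$,
\[
\int_\Omega|w_a(t)|^2+\int_s^t\!\!\int_\Omega|\nabla w_a|^2\le C\int_{\{w_a(s)\ne0\}}H(u(s))+C\int_s^t\!\!\int_\Omega\mathbf 1_{\{w_a\neq0\}} .
\]
\end{lem}

\begin{proof}
Let $b_i$ be equal to $H_i$ on $[0,a]$, and to the tangent of $H_i$ at $a$ on $[a,\infty)$. Put $b(z):=\sum_ib_i(z_i)\ge0$. We use a slowly varying cutoff, as in \cite{F2}, which here depends only on the large components:
\[
\zeta(z):=\omega\Big(\delta\log\Big(1+\sum_j(z_j-4M)_+^3\Big)\Big),\qquad\Phi:=H-\zeta b,
\]
where $\delta\in(0,1)$. For $s\ge a$, we have $(H_i-b_i)(s)=s\log(s/a)-s+a\ge(\sqrt s-\sqrt a)^2$. Hence
\begin{equation}\label{Phi1}
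|w_a|^2\le\Phi(u)\le H(u)\mathbf 1_{\{w_a\ne0\}} .
\end{equation}

With $\lambda_i:=1-\zeta\mathbf 1_{\{z_i\le a\}}$, the Hessian of $\Phi$ is
\[
\partial_{ij}\Phi=\mathbf 1_{\{i=j\}}\frac{\lambda_i}{z_i}-b_i'\,\partial_j\zeta-b_j'\,\partial_i\zeta-b\,\partial_{ij}\zeta .
\]
A derivative of $\zeta$ with respect to $z_j$ vanishes unless $z_j>4M$, in which case $\lambda_j=1$. Moreover,
\[
|\partial_j\zeta|\le\frac{C\delta\sqrt{1-\zeta}}{1+|z|},\qquad|\partial_{ij}\zeta|\le\frac{C\delta}{(1+|z|)^2},\qquad b+z_i|b_i'|^2\le C(1+|z|).
\]
As $1-\zeta\le\lambda_i$, the last three terms of the Hessian are bounded by $C\delta\sqrt{\lambda_i\lambda_j/(z_iz_j)}$. We fix $\delta$ so small that
\begin{equation}\label{Phi2}
\mathcal Q_\Phi\ge c\sum_i\lambda_i(u)|\nabla\sqrt{u_i}|^2\ge c|\nabla w_a|^2 .
\end{equation}

Finally, $\nabla\Phi=(1-\zeta)\nabla H+\zeta\nabla(H-b)-b\nabla\zeta$. The last two terms are bounded, compactly supported, and vanish on $[0,a]^m$. Since $\nabla H(u)\cdot F\le0$ and the catalysts are bounded,
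\begin{equation}\label{Phi3}
\nabla\Phi(u)\cdot F\le C\,\mathbf 1_{\{w_a\neq0\}} .
\end{equation}
Subtract \eqref{ren2}, with $\xi=\zeta b$, from \eqref{ent}, and use \eqref{Phi1}--\eqref{Phi3}.
\end{proof}

\textbf{End of the proof of Proposition \ref{reg}.} The positivity of the means follows from Lemma \ref{zero} and \eqref{data}. For the upper bound, we use De Giorgi's iteration, which was applied to truncated entropies in \cite{GV}. Let $p:=2+4/n$. On any time interval, the Gagliardo--Nirenberg inequality gives
\begin{equation}\label{gn}
\iint|w|^p\le C\,\sup_t\|w\|_{L^2}^{4/n}\int\|w\|_{H^1}^2\,dt .
\end{equation}
For $T>0$ and $j\ge0$, put
\[
a_j:=(2-2^{-j})^2M,\qquad T_j:=T+1-2^{-j},\qquad U_j:=\int_{T_j}^{T+2}\!\!\int_\Omega|w_{a_j}|^p .
\]
Where $w_{a_{j+1}}\neq0$, we have $|w_{a_j}|\ge2^{-j-1}\sqrt M$, and so $1+H(u)\le C2^{pj}|w_{a_j}|^p$. Apply Lemma \ref{level} with $a=a_{j+1}$, average over $s\in(T_j,T_{j+1})$, and use \eqref{gn}. This gives
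\[
U_{j+1}\le C\big(2^{(p+1)j}U_j\big)^{p/2}.
\]
Since $p>2$, we get $U_j\to0$ as soon as $U_0$ is below a threshold independent of $T$.

The mean of $\sqrt{u_i}$ is at most $\sqrt M$, so Poincar\'e's inequality gives $\|w_M\|_{H^1}\le C\|\nabla\sqrt u\|_{L^2}$. By \eqref{gn} and \eqref{ent}, $U_0\to0$ as $T\to\infty$. Hence $u_i\le4M$ on $\Omega\times(T+1,T+2)$ for all large $T$. \qed

\section{Unbounded catalysts and proof of Theorem \ref{t2}}\label{s5}

For an integer $N\ge3$ chosen below, consider the network
\begin{align}
X_j+A&\rightleftharpoons Y_j+B, & Y_j&\rightleftharpoons X_j & &(N\le j\le3N),\label{n1}\\
X_j+A&\rightleftharpoons X_{j-1}+B, & X_{j-1}&\rightleftharpoons X_j & &(N<j\le3N),\label{n2}\\
2X_N&\rightleftharpoons X_{3N}+W.\label{n3}
\end{align}
The $Y_j$ diffuse at rate $d'$, and all other species at rate $d$. Condition \eqref{cb} holds with $z^*=(1,\dots,1)$. Every state in which all $X_j$ and $Y_j$ vanish is a boundary equilibrium. We use the same letter for a species and its concentration, and set
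\[
\mathcal L:=\partial_t-d\,\partial_x^2,\qquad\mathcal L':=\partial_t-d'\partial_x^2 .
\]

The mechanism is as follows. The species $X_j$ will be much scarcer than $X_{j-1}$. Switching between $X_j$ and $Y_j$ creates narrow peaks of $X_j$, in which it can nevertheless be turned into $X_{j-1}$. Matter thus climbs from $X_{3N}$ to $X_N$, and half of it is lost each time it returns through \eqref{n3}. The conversion of $A$ into $B$ drives the process, and its total amount will be small. Concentration through unequal diffusion rates goes back to the examples of Pierre and Schmitt \cite{PS}. As they do, we prescribe the solution first.

We work on $t\ge\nu_0$, where $\nu_0$ is a large integer, and translate time at the end. Constants may depend on $d$, $d'$ and $N$. The notation $o(\cdot)$ refers to $t\to\infty$ and is uniform in $x$.

\subsection{Step 1: A peak}

Let $Q_a:=\{(y,s):|y|<2^{-a}/2,\ |s|<4^{-a}/2\}$, and let $\mathcal L,\mathcal L'$ act for the moment in the variables $(y,s)$. Since $d\neq d'$, there is $\Theta\in C_c^\infty(Q_0)$, equal on $Q_1$ to a linear combination of $s$ and $y^2$, such that
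\[
\varphi:=\mathcal L'\Theta=1\quad\text{and}\quad\psi:=-\mathcal L\Theta=2\qquad\text{on }Q_1 .
\]
Fix $\varepsilon>0$ with $\varepsilon(|\varphi|+|\psi|)\le1/10$. Put $\lambda:=1+\varepsilon\le31/30$, and choose $N$ with $\lambda^{N-2}\ge64$. For an integer $\nu\ge1$, define
\[
U_\nu:=1+\varepsilon\sum_{a=0}^{\nu-1}\lambda^a\varphi(2^ay,4^as),\qquad V_\nu:=2+\varepsilon\sum_{a=0}^{\nu-1}\lambda^a\psi(2^ay,4^as).
\]
On $Q_a\setminus Q_{a+1}$ with $a<\nu$, one has $(U_\nu,V_\nu)=\lambda^a(1+\varepsilon\varphi,2+\varepsilon\psi)$, where $\varphi$ and $\psi$ are evaluated at $(2^ay,4^as)$. On $Q_\nu$, one has $(U_\nu,V_\nu)=\lambda^\nu(1,2)$. Therefore
\begin{equation}\label{UV}
\begin{gathered}
\mathcal LU_\nu+\mathcal L'V_\nu=0,\qquad|\mathcal L'V_\nu|\le C(4\lambda)^\nu,\\
0.9\le U_\nu\le1.1\,\lambda^\nu,\qquad1.7\le V_\nu/U_\nu\le2.4 .
\end{gathered}
\end{equation}

\subsection{Step 2: The scarce species}

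The background levels and fluxes are
\[
b_j(t):=(4\lambda^t)^{-j},\qquad\mu:=b_{N-1},\qquad R:=-3\sum_{l=N}^{3N}b_l',\qquad R_j^0:=R-3\sum_{l=j}^{3N}b_l' .
\]
Note that $R^0_N=2R$, $R^0_{3N+1}=R$, $R^0_{j+1}-R^0_j=3b_j'$, and $R\asymp b_N=o(\mu)$.

We now work in a time interval $[\nu,\nu+1]$. For $N<j\le3N$, let $P_j<1$ be the largest integer power of $3N$ not exceeding $8^{-\nu}b_j(\nu)/\mu(\nu)$. Let $\delta$ be an integer power of $3N$ with $\delta^2<\min_jP_j$. Then $n_j:=P_j/\delta^2$ is a multiple of $3N$ which divides $\delta^{-2}$.

Cut $[\nu,\nu+1]$ into consecutive slots of length $\delta^2$. Assign to $j$ the slots whose number is congruent to $j$ modulo $n_j$. Different indices receive different slots. Cutting $(0,1)$ into intervals of length $\delta$ then divides each slot into cells. On a cell of center $(x_c,t_c)$, we use the coordinates $y=(x-x_c)/\delta$ and $s=(t-t_c)/\delta^2$.

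Fix $g\in C_c^\infty(Q_0)$, nonnegative, even in $y$ and of integral $1$. Put $g_j:=n_j8^\nu g(2^\nu y,4^\nu s)$ on the cells assigned to $j$, and $g_j:=0$ elsewhere. This function is $P_j$-periodic in time, with space-time mean $1$. Define
\[
\alpha_j(t):=\int_\nu^t(\bar g_j-1),\qquad-\partial_x^2\beta_j=g_j-\bar g_j,
\]
where $\beta_j$ is $\delta$-periodic in $x$ with zero mean. By symmetry, $\beta_j$ is even about the ends of each cell. We have
\begin{equation}\label{ab}
|\alpha_j|+|\beta_j|\le C4^\nu P_j,\qquad g_j+\bar g_j+|\partial_t\beta_j|\le C16^\nu n_j .
\end{equation}
The functions $g_j$ and $\beta_j$ vanish outside the slots of $j$, whose total length is $1/n_j$.

Let $\xi_j$ and $\zeta_j$ be determined by $\xi_j+\zeta_j=\mu\alpha_j$ and $d\xi_j+d'\zeta_j=\mu\beta_j$. Then
\[
\mathcal L\xi_j+\mathcal L'\zeta_j=\mu(g_j-1)+\mu'\alpha_j,\qquad|\xi_j|+|\zeta_j|\le C2^{-\nu}b_j .
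\]
For $j=N$ and $j=3N+1$, we set $\xi_j=\zeta_j=0$. For $N\le j\le3N$, define
\begin{align*}
X_j&:=b_j+b_j(t_c)(U_\nu-1)+\xi_{j+1}-\xi_j,\\
Y_j&:=2b_j+b_j(t_c)(V_\nu-2)+\zeta_{j+1}-\zeta_j .
\end{align*}
The terms containing $U_\nu$ and $V_\nu$ are present only on the cells assigned to $j$; no cell is assigned to $N$.

On both sides of an integer time $\nu$, and close to it, the peaks and $\beta_j$ vanish and $\alpha_j=\nu-t$. Hence $X_j$ and $Y_j$ are smooth for $t\ge\nu_0$. They remain smooth after even reflection at $x=0$ and $x=1$. With $R_j:=R_j^0+\mathcal L\xi_j+\mathcal L'\zeta_j$ and $I_j:=\mathcal L'Y_j$, they satisfy
\begin{equation}\label{XY}
\mathcal LX_j=R_{j+1}-R_j-I_j,\qquad\mathcal L'Y_j=I_j .
\end{equation}
Here $R_N=2R$, $R_{3N+1}=R$, and
\begin{equation}\label{Rj}
R_j=\mu g_j-(1+o(1))\mu\qquad(N<j\le3N).
\end{equation}

On the cells of $j$, we have $X_j=(1+o(1))b_jU_\nu$ and $Y_j=(1+o(1))b_jV_\nu$. Elsewhere the same holds with $(U_\nu,V_\nu)$ replaced by $(1,2)$. Also $0.24\le b_j\lambda^\nu/b_{j-1}\le0.25$. By \eqref{UV}, for large $\nu_0$, all these concentrations are positive and
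\begin{equation}\label{signs}
\begin{gathered}
\tfrac32X_j\le Y_j\le3X_j=o(\mu),\qquad X_N\sim b_N,\qquad X_{3N}=o(b_N^2),\\
X_j\le\tfrac13X_{j-1}\ \text{ everywhere},\qquad X_j\ge\tfrac15X_{j-1}\ \text{ on }\operatorname{supp}g_j .
\end{gathered}
\end{equation}
The last inequality uses that $X_{j-1}$ has no peak during the slots of $j$.

Finally, \eqref{UV}, \eqref{ab} and the choice of $P_j$ and $N$ give
\begin{equation}\label{cost}
\begin{split}
\int_\nu^{\nu+1}\Big(\sum_{j\ge N}\|I_j\|_{L^\infty}+\sum_{j>N}\mu\|g_j\|_{L^\infty}\Big)dt
&\le C\sum_{j>N}\frac{b_j(\nu)(4\lambda)^\nu}{P_j}+C16^\nu\mu(\nu)\\
&\le C(32\lambda)^\nu\mu(\nu)\le C2^{-\nu}.
\end{split}
\end{equation}

\subsection{Step 3: The abundant species and the catalysts}

Put $J_j:=\mu+(I_j^2+\mu^2)^{1/2}$. Let $A,B,W$ solve the linear Neumann problem
\[
\mathcal LA=-\Phi,\qquad\mathcal LB=\Phi,\qquad\mathcal LW=R,\qquad(A,B,W)(\cdot,\nu_0)=(10,1,1),
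\]
where
\[
\Phi:=\sum_{j=N}^{3N}(AX_j-BY_j+J_j)+\sum_{j=N+1}^{3N}(AX_j-BX_{j-1}+\mu g_j).
\]
By reflection, the solution is smooth. As long as $|A|,|B|\le11$, estimates \eqref{signs} and \eqref{cost} bound the time integral of $\|\Phi\|_{L^\infty}+R$ by $C2^{-\nu_0}$. By the maximum principle and continuation, for large $\nu_0$ the functions $A,B,W$ stay forever within $1/10$ of their initial values. As their sources are integrable in time with values in $L^\infty$, they converge uniformly to constants.

By \eqref{signs}, we have $AX_j-BY_j\ge X_j$ everywhere, and $AX_j-BX_{j-1}\ge X_{j-1}/2$ on $\operatorname{supp}g_j$. To the two reactions \eqref{n1}, we give respectively the catalysts
\[
1+\frac{J_j}{AX_j-BY_j},\qquad\frac{AX_j-BY_j+J_j-I_j}{Y_j-X_j}.
\]
To the two reactions \eqref{n2}, we give respectively the catalysts
\[
1+\frac{\mu g_j}{AX_j-BX_{j-1}},\qquad\frac{AX_j-BX_{j-1}+\mu g_j-R_j}{X_{j-1}-X_j},
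\]
the first one being equal to $1$ outside $\operatorname{supp}g_j$. To the reaction \eqref{n3}, we give the catalyst $R/(X_N^2-X_{3N}W)$.

These functions are smooth, and they are at least $1$ for large $\nu_0$. This is clear for the first catalyst of each pair. For the second one, by \eqref{Rj} and \eqref{signs}, the numerator is at least $(1+o(1))\mu$, while the denominator is positive and $o(\mu)$. The last catalyst is of order $1/b_N$.

With these catalysts, the net flux from $X_j$ to $Y_j$ is $I_j$, and the net flux from $X_j$ to $X_{j-1}$ is $R_j$. The flux of \eqref{n3} is $R$, and $A$ is turned into $B$ at rate $\Phi$. In view of \eqref{XY}, we have built a solution of \eqref{sys}. It is positive and bounded, and all $X_j,Y_j$ tend uniformly to $0$. This proves (i).

For (ii), observe that $X_j$, $Y_j$ and $W$ are constant in space at integer times. Before each interval $[\nu,\nu+1]$ we may therefore insert a pause of arbitrary length, during which all catalysts vanish, $X_j,Y_j,W$ do not change, and $A,B$ solve the heat equation. The bounds on $A,B,W$ and their convergence are unaffected. In particular, the catalysts on the $\nu$-th working interval are bounded by a number $K_\nu$ which does not depend on the pauses. We make the pauses long enough that $K(t)\ge K_\nu$ on this interval. Each catalyst is at least $1$ on infinitely many intervals of length $1$, so its integral is infinite. \qed

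\end{document}
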